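\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{organization}{Organization}
\newtheorem*{conventions}{Conventions}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\hofiber}{hofiber}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\minus}{\smallsetminus}
\newcommand{\la}{\longrightarrow}
\title{Manifold calculus by induction on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
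\subjclass[2020]{57R40, 57R42}
\keywords{Embedding, calculus of functors, configuration space}

\begin{document}

\begin{abstract}
Let $M$ be a smooth manifold without boundary. Weiss showed that a good cofunctor from the open subsets of $M$ to spaces has a Taylor tower, and he classified the layers by fibrations over configuration spaces. We give a simpler proof. The $k$-th approximation is shown to be the homotopy limit of a punctured $3$-cube, made from the $(k-1)$-st approximation and from spaces of sections over the space of $k$-point configurations. It inherits its properties from the vertices of the cube. The same computation classifies the homogeneous cofunctors, and so determines the layers for spaces of embeddings.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{W} Weiss developed a calculus for contravariant functors, or \emph{cofunctors}, on the poset $\cO$ of open subsets of a smooth manifold $M^m$. The leading example is the space of smooth embeddings, $V\mapsto\emb(V,N)$. Let $\cO_k\subset\cO$ consist of the sets diffeomorphic to a union of at most $k$ disjoint copies of $\RR^m$, let $\cO_k(V)$ consist of those contained in $V$, and put
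\[ T_kF(V)=\holim_{U\in\cO_k(V)}F(U). \]
The main theorem of \cite{W} has two halves. The first says that, for isotopy invariant $F$, the cofunctor $T_kF$ is good and polynomial of degree $\le k$, and that all good polynomial cofunctors of degree $\le k$ arise in this way \cite[3.8, 4.1, 5.1, 5.2, 6.1]{W}. The second says that a homogeneous cofunctor of degree $k$ consists of the sections of a fibration over the configuration space $\binom Mk$ which are prescribed near the fat diagonal. It also identifies the fibration for the layers of a Taylor tower, and in particular for embeddings \cite[8.5, 9.1, 9.2]{W}. We reprove both halves, with no additional hypotheses.

The difficult point is to understand $T_kF$ on large open sets. Isotopies do not act on the poset $\cO_k(V)$, so even the isotopy invariance of $T_kF$ is not evident. Weiss resolves $\cO_k(V)$ by a double category, analyses the resulting nerves by quasifibrations, and proves a theorem about small discs. Pryor \cite{P} extends this method to other families of discs, and Songhafouo Tsopm\'en\'e and Stanley \cite{ST} treat values in model categories. Boavida de Brito and Weiss \cite{BW} have a short argument for enriched cofunctors defined on all $m$-manifolds, but a cofunctor on $\cO$ need not come from one of these. Arakawa \cite{A} treats all cofunctors on $\cO$, with values in any complete $\infty$-category. His proof rests on the theorem of Ayala and Francis \cite{AF} which identifies a localization of $\cO_k$ with an $\infty$-category of embedded discs.

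Our proof needs neither a resolution nor a localization of $\cO_k$. Write $T$ for $T_{k-1}$, and suppose that it is already understood. Let $CF(V)$ be the homotopy limit of $F$ over the unions of \emph{exactly} $k$ discs in $V$, using only the inclusions which are bijective on components. These unions correspond to a basis of contractible open sets in $\binom Vk$. Hence $CF$ is a cofunctor of sections, and for such a cofunctor the required properties are easy. Now apply to $F$, one after another, the natural maps
\[ \id\to T,\qquad \id\to C,\qquad \id\to T. \]
The result is a cube with initial vertex $F$ and other vertices
\[ TF,\quad CF,\quad TF,\quad TCF,\quad CTF,\quad TTF,\quad TCTF. \]
We show that it is homotopy Cartesian on $\cO_k$. The only thing to know is that a configuration of $k$ points in $k$ discs either has one point in each disc or misses a disc. It follows that $T_kF$ is the homotopy limit of the seven other vertices, and each of these has the required properties. When $F$ is homogeneous, the cube reduces to a homotopy fiber sequence $F\to CF\to TCF$, which gives the classification.

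The cube is related to the latching and matching squares of Reedy theory. Krannich and Kupers \cite{KK} use such squares to describe the layers of embedding calculus, and Haine, Ramzi and Steinebrunner \cite[5.12]{HRS} give a general form. What appears to be new is the use of the cube to establish the properties of $T_kF$ in the first place. The definitions and the statements are due to Weiss. So are the use of unions of exactly $k$ discs, the handle induction in \ref{unique} and the square of $1$-jets in \ref{embeddings}. The condition in \ref{local} is a special case of Arakawa's Weiss $k$-condition. For the use of compactified configuration spaces in this subject, see Turchin \cite{T}.

\begin{organization}
Sections 1 and 2 contain the definitions and the facts about sections. The induction is in section 3. The first half of Weiss's theorem is \ref{main} together with \ref{approx}; the second half is \ref{classify}, \ref{layers} and \ref{embeddings}. No result of \cite{W} is assumed. We do not discuss the variant for manifolds with boundary outlined in \cite[\S10]{W}.
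\end{organization}

\begin{conventions}
Manifolds are second countable. Cofunctors take values in Kan complexes, and a topological space stands for its singular complex. An \emph{equivalence} is a weak homotopy equivalence, or a natural transformation consisting of such. Diagrams are \emph{equivalent} if a chain of equivalences connects them.

For a fibration $p$ and a space $Y$ over its base, $\Gamma(p;Y)$ is the space of sections of the pullback of $p$ to $Y$. The cofunctor $\Gamma(p;-)$ preserves equivalences and turns homotopy colimits into homotopy limits. If $Y\to Y'$ is an equivalence, every fibration over $Y$ is fiberwise equivalent to the pullback of one over $Y'$.

Besides the homotopy invariance of homotopy limits, and the fact that they commute with each other, we use the following standard results.
\begin{itemize}
\item[(i)] Let $\Lambda'\subset\Lambda$ be posets. If for each $\lambda\in\Lambda$ there is a least element of $\Lambda'$ which is $\ge\lambda$, then $\holim_\Lambda F\to\holim_{\Lambda'}F$ is an equivalence for every cofunctor $F$ \cite[XI.9.2]{BK}.
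\item[(ii)] If a diagram of spaces takes all morphisms to equivalences, then the fibers of the projection from its homotopy colimit to the nerve of the indexing category are homotopy fibers \cite[IV.5.7]{GJ}.
\item[(iii)] The \v Cech nerve of an open cover of $Y$ has realization equivalent to $Y$ \cite[1.1]{DI}. The same holds for a cover of a simplicial set by simplicial subsets.
\item[(iv)] A map of simplicial spaces which is $(n-r)$-connected in each degree $r$ is $n$-connected on realizations \cite[2.4]{ER}.
\end{itemize}
\end{conventions}

\section{Good, Polynomial and Local Cofunctors}

A codimension zero embedding is an \emph{isotopy equivalence} if it has a two-sided inverse up to smooth isotopy of embeddings. A cofunctor on a subposet of $\cO$ is \emph{isotopy invariant} if it takes the inclusions which are isotopy equivalences to equivalences.

\begin{definition}
Let $F$ be a cofunctor on $\cO$.
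\begin{itemize}
\item[(a)] $F$ is \emph{good} if it is isotopy invariant and $F(\bigcup_iV_i)\to\holim_iF(V_i)$ is an equivalence whenever $V_0\subset V_1\subset\cdots$.
\item[(b)] $F$ is \emph{polynomial of degree $\le k$} if
\[ F(V)\la\holim_{\emptyset\ne R\subset\{0,\dots,k\}}F\Bigl(V\minus\bigcup_{i\in R}A_i\Bigr) \]
is an equivalence for all $V$ and all pairwise disjoint closed subsets $A_0,\dots,A_k$ of $V$.
\item[(c)] $F$ is a \emph{homotopy sheaf for $\cJ_k$} if $F(V)\to\holim_RF(\bigcap_{i\in R}V_i)$ is an equivalence whenever the $V_i\subset V$ are open and each subset of $V$ with at most $k$ elements lies in some $V_i$. Here $R$ ranges over the finite nonempty sets of indices.
\end{itemize}
\end{definition}

The formula for $T_kF$ defines a cofunctor on $\cO$ as soon as $F$ is given on $\cO_k$. We let $\cO_{-1}$ be empty, so that $T_{-1}F=*$. There is a canonical map $\eta\colon F\to T_kF$, defined wherever $F$ is. It is an equivalence on $\cO_k$, by (i). A map which is an equivalence on $\cO_k$ becomes an equivalence when $T_k$ is applied.

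It is convenient to verify (a), (b) and (c) all at once. Call a poset \emph{codirected} if it is nonempty and any two elements have a common lower bound.

\begin{definition}\label{local}
A \emph{$k$-resolution} of $V\in\cO$ is an order preserving family $(V_\lambda)_{\lambda\in\Lambda}$ of open subsets of $V$, indexed by a poset, such that $\{\lambda\mid S\subset V_\lambda\}$ is codirected for every $S\subset V$ with at most $k$ elements. A cofunctor $F$ on $\cO$ is \emph{$k$-local} if it is isotopy invariant and
\[ F(V)\la\holim_\lambda F(V_\lambda) \]
is an equivalence for every $k$-resolution of every $V$.
\end{definition}

The class of $k$-local cofunctors is closed under equivalences and homotopy limits. It contains the $(k-1)$-local ones.

\begin{lemma}\label{consequences}
A $k$-local cofunctor $F$ is good, polynomial of degree $\le k$ and a homotopy sheaf for $\cJ_k$, and $\eta\colon F\to T_kF$ is an equivalence. In particular, a map of $k$-local cofunctors which is an equivalence on $\cO_k$ is an equivalence.
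\end{lemma}

\begin{proof}
The families in (a) and (c) are $k$-resolutions, if the sets $R$ are ordered by reverse inclusion. Condition (b) is the case $V_i=V\minus A_i$ of (c), because $k$ points cannot meet all of $A_0,\dots,A_k$. Finally $\cO_k(V)$ is a $k$-resolution of $V$, because a finite set has arbitrarily small tubular neighborhoods.
\end{proof}

\section{Cofunctors of Sections}

The following form of the nerve theorem is well known; compare \cite[4.6(c)]{DI} and \cite[A.3.1]{L}. We include the usual proof.

\begin{lemma}\label{nerve}
Let $(Y_\lambda)_{\lambda\in\Lambda}$ be an order preserving family of open subsets of a topological space $Y$. If $\{\lambda\mid y\in Y_\lambda\}$ is codirected for every $y\in Y$, then $\hocolim_\lambda Y_\lambda\to Y$ is an equivalence. Hence $\Gamma(p;Y)\to\holim_\lambda\Gamma(p;Y_\lambda)$ is an equivalence for every fibration $p$ over $Y$.
\end{lemma}

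\begin{proof}
We show by induction on $n$ that all maps of this kind are $n$-connected. For $n=-1$ there is nothing to prove. The homotopy colimit is covered by the simplicial subsets $K_\lambda=\hocolim_{\mu\le\lambda}Y_\mu$, and each $K_\lambda\to Y_\lambda$ is an equivalence. The map
\[ K_{\lambda_0}\cap\dots\cap K_{\lambda_r}=\hocolim_{\mu\le\lambda_0,\dots,\lambda_r}Y_\mu\la Y_{\lambda_0}\cap\dots\cap Y_{\lambda_r} \]
again satisfies the hypothesis of the lemma, so it is $n$-connected. Thus the map of \v Cech nerves is an equivalence in degree $0$ and $n$-connected in all degrees. By (iii) and (iv), the original map is $(n+1)$-connected.
\end{proof}

Fix $k\ge0$, and from now on write $T=T_{k-1}$. Let $\binom Vk$ be the space of $k$-element subsets of $V$.

\begin{example}\label{gamma}
For a fibration $p$ over $\binom Mk$, the cofunctor $\Gamma_p(V)=\Gamma(p;\binom Vk)$ is $k$-local. Indeed, an isotopy equivalence induces a homotopy equivalence of configuration spaces, and a $k$-resolution of $V$ gives a family in $\binom Vk$ to which \ref{nerve} applies.
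\end{example}

Let $\cI$ be the set of all $U\in\cO_k$ with exactly $k$ components. Write $U\le U'$ if $U\subset U'$ and the inclusion is bijective on components. Such an inclusion is an isotopy equivalence, since an embedding $\RR^m\to\RR^m$ is isotopic to a linear isomorphism. For $U\in\cI$, let the \emph{box} $B(U)\subset\binom Mk$ consist of the configurations with one point in each component of $U$. It is open and contractible, and $U\le U'$ implies $B(U)\subset B(U')$.

Let $\cI(V)$ consist of the $U\in\cI$ contained in $V$. Their boxes satisfy the hypothesis of \ref{nerve} for $Y=\binom Vk$, again because of small tubular neighborhoods. For a cofunctor $H$ on $\cI$, put
\[ CH(V)=\holim_{U\in\cI(V)}H(U)\qquad(V\in\cO). \]
For $U\in\cI$ there is an evaluation map $e\colon CH(U)\to H(U)$. If $H$ is the restriction of a cofunctor on $\cO_k$ or $\cO$, there is also a canonical map $c\colon H\to CH$, and $ec=\id$.

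\begin{lemma}\label{boxes}
Let $H$ be a cofunctor on $\cI$ which takes all morphisms to equivalences. There is a fibration $p$ over $\binom Mk$ such that $H$ is equivalent to $U\mapsto\Gamma(p;B(U))$. For any such $p$, the cofunctor $CH$ is equivalent to $\Gamma_p$. In particular, $CH$ is $k$-local.
\end{lemma}

\begin{proof}
Let $q$ be the fibration associated with $\hocolim H\to|\cI|$; compare \cite[3.12]{D}. By restriction to smaller sets, a point of $H(U)$ defines a section over the contractible space $|\cI_{\le U}|$. The resulting natural map $H(U)\to\Gamma(q;|\cI_{\le U}|)$ is an equivalence by (ii).

Let $K=\hocolim_{\cI}B$ and $K(U)=\hocolim_{\cI_{\le U}}B$. Both projections
\[ |\cI|\longleftarrow K\la\tbinom Mk \]
are equivalences, the first because boxes are contractible and the second by \ref{nerve}. Choose $p$ so that the pullbacks of $p$ and $q$ to $K$ are fiberwise equivalent. Since $|\cI_{\le U}|$, $K(U)$ and $B(U)$ are contractible, we have equivalences
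\[ H(U)\to\Gamma(q;|\cI_{\le U}|)\to\Gamma(q;K(U))\simeq\Gamma(p;K(U))\leftarrow\Gamma(p;B(U)), \]
all natural in $U$. Lastly, $\Gamma_p(V)\to\holim_{U\in\cI(V)}\Gamma(p;B(U))$ is an equivalence by \ref{nerve}.
\end{proof}

For $U\in\cI$ and $R\subset\pi_0U$, let $U_R$ be the union of the components in $R$.

\begin{lemma}\label{split}
Let $U\in\cI$. For every fibration $p$ over $\binom Mk$ and every $H$ as in \ref{boxes}, the following maps are equivalences:
\begin{align*}
(\mathrm{restriction},\eta)\colon\ &\Gamma_p(U)\la\Gamma(p;B(U))\times T\Gamma_p(U),\\
(e,\eta)\colon\ &CH(U)\la H(U)\times TCH(U).
\end{align*}
\end{lemma}

\begin{proof}
Let $R$ range over the proper subsets of $\pi_0U$. The space $\binom Uk$ is the disjoint union of the open sets $B(U)$ and $Y=\bigcup_R\binom{U_R}k$, so that
\[ \Gamma_p(U)=\Gamma(p;B(U))\times\Gamma(p;Y). \]
Each configuration in $Y$, and each member of $\cO_{k-1}(U)$, lies in a least $U_R$. By \ref{nerve} and by (i), respectively, the maps
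\[ \Gamma(p;Y)\la\holim_R\Gamma_p(U_R)\longleftarrow T\Gamma_p(U) \]
are equivalences. They are compatible with the maps from $\Gamma_p(U)$, which proves the first assertion. The second map is natural in $H$, so by \ref{boxes} we may take $H=\Gamma(p;B(-))$. The equivalence $\Gamma_p\to CH$ then identifies it with the first map.
\end{proof}

\section{The Inductive Construction}

Let $H$ be an isotopy invariant cofunctor on $\cO_k$ or on $\cO$. Define $DH$, a cofunctor on $\cO$, as the homotopy pullback of
\[ TH\xrightarrow{\ T(c)\ }TCH\xleftarrow{\ \eta\ }CH. \]
The maps $\eta$ and $c$ define $\delta\colon H\to DH$, natural in $H$.

\begin{lemma}\label{D}
For $U\in\cO_{k-1}$, the map $\delta\colon H(U)\to DH(U)$ is an equivalence. For $U\in\cI$, there is an equivalence $DH(U)\to TH(U)\times H(U)$, natural in $H$, whose composite with $\delta$ is $(\eta,\id)$.
\end{lemma}

\begin{proof}
In the first case both $H(U)\to TH(U)$ and $CH(U)\to TCH(U)$ are equivalences. In the second case use the projection to $TH(U)$, and the projection to $CH(U)$ followed by $e$. The resulting map is an equivalence because \ref{split} identifies $\eta\colon CH(U)\to TCH(U)$ with the projection from $H(U)\times TCH(U)$.
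\end{proof}

So $DH$ has the right values on $\cO_k$, except for a surplus factor $TH$. One more pullback removes it.

\begin{theorem}\label{main}
Let $F$ be an isotopy invariant cofunctor on $\cO_k$. Then $T_kF$ is $k$-local. In particular it is good, polynomial of degree $\le k$ and a homotopy sheaf for $\cJ_k$.
\end{theorem}

\begin{proof}
We use induction on $k$, starting from $T_{-1}F=*$. Thus we assume that $T$ takes isotopy invariant cofunctors to $(k-1)$-local ones. Then $DH$ is $k$-local for every isotopy invariant $H$. Indeed, $CH$ is $k$-local by \ref{boxes}, while $TH$ and $TCH$ are $(k-1)$-local.

Let $F'=TF$, which is $(k-1)$-local. We claim that the square
\[
\begin{CD}
F(U)@>\delta>>DF(U)\\
@V\eta VV @VV D(\eta)V\\
F'(U)@>\delta>>DF'(U)
\end{CD}
\]
is homotopy Cartesian for all $U\in\cO_k$. If $U\in\cO_{k-1}$, both horizontal maps are equivalences by \ref{D}. If $U\in\cI$, then \ref{D} identifies the square with the left half of
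\[
\begin{CD}
F(U)@>(\eta,\id)>>TF(U)\times F(U)@>\text{proj.}>>F(U)\\
@V\eta VV @VV T(\eta)\times\eta V @VV\eta V\\
F'(U)@>(\eta,\id)>>TF'(U)\times F'(U)@>\text{proj.}>>F'(U).
\end{CD}
\]
The map $T(\eta)$ is an equivalence, because $\eta\colon F\to F'$ is an equivalence on $\cO_{k-1}$. So the right half is homotopy Cartesian. The outer rectangle is homotopy Cartesian since its rows are identity maps. This proves the claim.

Let $P$ be the homotopy pullback of $F'\to DF'\leftarrow DF$. It is defined on all of $\cO$, and it is $k$-local because the three terms are. By the claim, $F\to P$ is an equivalence on $\cO_k$. Hence the maps
\[ T_kF\la T_kP\xleftarrow{\ \eta\ }P \]
are equivalences, the second by \ref{consequences}. Therefore $T_kF$ is $k$-local.
\end{proof}

\section{Polynomial Approximations}

\begin{lemma}\label{unique}
Let $\gamma\colon F_1\to F_2$ be a map of good cofunctors which are polynomial of degree $\le k$. If $\gamma$ is an equivalence on $\cO_k$, then it is an equivalence.
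\end{lemma}

\begin{proof}
Every open set is an increasing union of interiors of compact codimension zero submanifolds. By goodness it suffices to treat those $V$ which are diffeomorphic to the interior of a compact manifold $L$. Give $L$ a handle decomposition with $n_s$ handles of index $s$, attached in order of index. We use lexicographic induction on $(n_m,\dots,n_0)$.

If all handles have index $0$ and $n_0\le k$, then $V\in\cO_k$. If all have index $0$ and $n_0>k$, let $A_0,\dots,A_k$ be distinct components of $V$. Otherwise let $\DD^s\times\DD^{m-s}$ be the last handle, attached along $\partial\DD^s\times\DD^{m-s}$, where $s\ge1$. Choose disjoint closed round discs $\Delta_0,\dots,\Delta_k$ in the interior of $\DD^s$, and let $A_i=V\cap(\Delta_i\times\DD^{m-s})$. A disc $\DD^s$ with $r\ge1$ holes is obtained from a collar of $\partial\DD^s$ by attaching $r-1$ handles of index $s-1$. So deleting $r$ of the $A_i$ replaces the last handle by $r-1$ handles of index $s-1$.

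In either of the last two cases, the inductive hypothesis applies to $V\minus\bigcup_{i\in R}A_i$ for all nonempty $R$. Since $F_1$ and $F_2$ are polynomial of degree $\le k$, the map $\gamma$ is an equivalence on $V$.
\end{proof}

\begin{theorem}\label{approx}
For a good cofunctor $F$ and $k\ge0$, the following are equivalent.
\begin{itemize}
\item[(1)] $F$ is polynomial of degree $\le k$.
\item[(2)] $\eta\colon F\to T_kF$ is an equivalence.
\item[(3)] $F$ is $k$-local.
\item[(4)] $F$ is a homotopy sheaf for $\cJ_k$.
\end{itemize}
For every good $F$, the cofunctor $T_kF$ is good and satisfies these conditions, and $T_k(\eta)\colon T_kF\to T_kT_kF$ is an equivalence.
\end{theorem}

\begin{proof}
By \ref{main}, $T_kF$ is $k$-local. As $\eta$ is an equivalence on $\cO_k$, (1) implies (2) by \ref{unique}. Evidently (2) implies (3). The proof of \ref{consequences} shows that (3) implies (4) and that (4) implies (1). Finally, $T_k(\eta)$ is an equivalence because $\eta$ is one on $\cO_k$.
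\end{proof}

\section{Classification of Homogeneous Cofunctors}

\begin{definition}
A good cofunctor $E$ is \emph{homogeneous of degree $k$} if it is polynomial of degree $\le k$ and all values of $TE=T_{k-1}E$ are contractible. No base point is required.
\end{definition}

Let $\spr_kV=V^k/\Sigma_k$, and let $\blacktriangle V=\spr_kV\minus\binom Vk$ be the fat diagonal. For a fibration $p$ over $\binom Mk$, the space of germs of sections near the fat diagonal is
\[ G_p(V)=\colim_Q\Gamma\bigl(p;\tbinom Vk\cap Q\bigr), \]
where $Q$ ranges over the open neighborhoods of $\blacktriangle V$ in $\spr_kV$. The colimit is directed, so it is also a homotopy colimit. Taking germs gives a map $\Gamma_p\to G_p$.

To study it we use the Fulton--MacPherson completion. Embed $M$ in a Euclidean space. To an ordered configuration $(x_1,\dots,x_k)$ assign its point of $M^k$, the unit vectors $(x_i-x_j)/|x_i-x_j|$ and the ratios $|x_i-x_j|/|x_i-x_l|\in[0,\infty]$. The closure of the image is a manifold with corners whose interior is the ordered configuration space. It does not depend on the embedding of $M$, and $\Sigma_k$ acts freely on it \cite[\S\S3--4]{S}.

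The quotient $X(M)$ is therefore a topological manifold with boundary, with interior $\binom Mk$. The projection $\beta\colon X(M)\to\spr_kM$ is proper, since the extra coordinates range over a compact space. For open $V\subset M$ we have $X(V)=\beta^{-1}(\spr_kV)$ and $\partial X(V)=\beta^{-1}(\blacktriangle V)$.

\begin{lemma}\label{germs}
The maps $G_p\to TG_p\leftarrow T\Gamma_p$ are equivalences. Thus $\Gamma_p\to G_p$ is equivalent to $\eta\colon\Gamma_p\to T\Gamma_p$.
\end{lemma}

\begin{proof}
Replacing $p$ by a fiberwise equivalent fibration, we may assume that it extends over $X(M)$. Since $\beta$ is a closed map, the sets $\beta^{-1}(Q)$ are exactly the open neighborhoods of $\partial X(V)$ in $X(V)$. Each is equivalent to its manifold interior $\binom Vk\cap Q$, and the collars are cofinal among them. So the restriction maps
\[ G_p(V)\longleftarrow\colim_Q\Gamma(p;\beta^{-1}(Q))\la\Gamma(p;\partial X(V)) \]
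are equivalences. They identify $\Gamma_p(V)\to G_p(V)$, naturally in $V$, with
\[ \Gamma(p;X(V))\la\Gamma(p;\partial X(V)). \]

A point of $\partial X(V)$ has at most $k-1$ distinct positions in $V$, and it belongs to $\partial X(W)$ if and only if these lie in $W$. Hence \ref{nerve} applies to the sets $\partial X(W)$ with $W\in\cO_{k-1}(V)$. This shows that $G_p\to TG_p$ is an equivalence.

It remains to show that $\partial X(W)\to X(W)$ is an equivalence for $W\in\cO_{k-1}$. Identify each component of $W$ with $\RR^m$. The coordinates which involve points from different components are continuous functions of the positions. So, before division by $\Sigma_k$, the space $X(W)$ is a disjoint union of products of completed configuration spaces of $\RR^m$. In each factor multiply the positions by $t\in[0,1]$, keeping the unit vectors and ratios fixed. This defines a homotopy $h_t$ of the pair $(X(W),\partial X(W))$ with $h_1=\id$. Some component of $W$ contains two of the $k$ points, so $h_0$ takes values in $\partial X(W)$.
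\end{proof}

A point $z\in G_p(M)$ gives a point of every $G_p(V)$. Put
\[ E_{p,z}(V)=\hofiber_z\bigl[\Gamma_p(V)\to G_p(V)\bigr]. \]
Up to equivalence this depends only on the path component of $z$.

\begin{theorem}\label{classify}
\leavevmode
\begin{itemize}
\item[(1)] $E_{p,z}$ is homogeneous of degree $k$. For $U\in\cI$ and $S\in B(U)$, evaluation $E_{p,z}(U)\to p^{-1}(S)$ is an equivalence.
\item[(2)] Every homogeneous cofunctor $E$ of degree $k$ is equivalent to some $E_{p,z}$. For $p$ one may take any fibration such that $E|\cI$ is equivalent to $\Gamma(p;B(-))$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) By \ref{germs}, $E_{p,z}$ is equivalent to a homotopy fiber of $\Gamma_p\to T\Gamma_p$. So it is $k$-local by \ref{gamma} and \ref{main}, and it is contractible on $\cO_{k-1}$. Hence it is homogeneous. The assertion about evaluation follows from \ref{split}, as $B(U)$ is contractible.

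(2) Since $TE$ is contractible, \ref{D} shows that $\delta\colon E\to DE$ is an equivalence on $\cO_k$. Both cofunctors are $k$-local, by \ref{approx} and the proof of \ref{main}. So $\delta$ is an equivalence. Choose a point $x\in TE(M)$. It defines an equivalence $*\to TE$, and therefore
\[ E\simeq DE\simeq\hofiber\bigl[CE\to TCE\bigr], \]
where the homotopy fiber is taken over the image of $x$. By \ref{boxes}, a fibration $p$ as in the statement exists, and $CE\to TCE$ is equivalent to $\Gamma_p\to T\Gamma_p$. By \ref{germs} this is equivalent to $\Gamma_p\to G_p$. Take $z$ in the path component of $G_p(M)$ which corresponds to the image of $x$.
\end{proof}

If $E(M)$ has a base point, we can take $x$ to be its image. Then $z$ is the germ of the global section of $p$ which corresponds to the base point under $E(M)\to CE(M)\simeq\Gamma_p(M)$.

\section{The Layers of the Taylor Tower}

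Let $F$ be an isotopy invariant cofunctor on $\cO$, for example a good one, with a base point in $F(M)$. Its $k$-th \emph{layer} is
\[ L_kF=\hofiber\bigl[T_kF\to T_{k-1}F\bigr]. \]
For $U\in\cI$, let $\Phi_F(U)$ be the total homotopy fiber of the $k$-cube $R\mapsto F(U_R)$, that is, the homotopy fiber of $F(U)\to\holim_{R\ne\pi_0U}F(U_R)$. This defines a pointed cofunctor on $\cI$ which takes all morphisms to equivalences.

\begin{theorem}\label{layers}
The layer $L_kF$ is homogeneous of degree $k$, and $L_kF|\cI$ is equivalent to $\Phi_F$ as a pointed cofunctor. Consequently $L_kF$ is classified by the fibration associated with
\[ \hocolim_{\cI}\Phi_F\la|\cI|\simeq\tbinom Mk, \]
together with the germ of the section given by the base point.
\end{theorem}

\begin{proof}
By \ref{main}, $L_kF$ is $k$-local. It is contractible on $\cO_{k-1}$, where both $T_kF$ and $T_{k-1}F$ agree with $F$. So it is homogeneous. Consider the natural pointed maps
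\[ \Phi_F\la\Phi_{T_kF}\longleftarrow\Phi_{L_kF}\la L_kF|\cI. \]
The first is an equivalence because $F\to T_kF$ is one on $\cO_k$. The second is an equivalence because $\Phi_{T_{k-1}F}$ is contractible, $T_{k-1}F$ being polynomial of degree $\le k-1$. The third is an equivalence because $L_kF(U_R)$ is contractible for proper $R$. Now apply \ref{classify}, with the fibration constructed in the proof of \ref{boxes}.
\end{proof}

Suppose finally that $M$ is a smooth submanifold of a manifold $N$ without boundary, and let $F=\emb(-,N)$, based at the inclusion. Composition with an isotopy gives a homotopy, so $F$ is isotopy invariant. This is all that the preceding theorems require.

For $S\in\binom Mk$, let $\Psi(S)$ be the total homotopy fiber of the cube $R\mapsto\emb(R,N)$, where $R\subset S$. The spaces $\Psi(S)$ are the fibers of a fibration $p_k$ over $\binom Mk$. Namely, for $I=\{1,\dots,k\}$ replace $\emb(I,N)\to\holim_{R\subsetneq I}\emb(R,N)$ by its mapping path fibration, pull this back to $\emb(I,M)$, and divide by $\Sigma_k$. The base points of the $\Psi(S)$ form a section; let $z_k$ be its germ. For $s\in M$, let $J_s$ be the bundle over $N$ whose fiber at $y$ is the space of linear injections $T_sM\to T_yN$.

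\begin{theorem}\label{embeddings}
For $k\ge2$, the layer $L_k\emb(-,N)$ is equivalent to $E_{p_k,z_k}$. The cofunctor $L_1\emb(-,N)\simeq T_1\emb(-,N)$ is equivalent to the cofunctor of formal immersions, that is, of sections of the bundle over $M$ with fibers $J_s$.
\end{theorem}

\begin{proof}
Let $U\in\cI$. Restricting embeddings to the configurations $S\in B(U)$ gives a pointed map
\[ \Phi_F(U)\la\Gamma(p_k;B(U)), \]
natural in $U$. By \ref{classify} and \ref{layers} it suffices to show that this is an equivalence for $k\ge2$. As $B(U)$ is contractible, we may check this after evaluation at one $S$. Identify $S$ with $\pi_0U$. For $R\subset S$, taking $1$-jets at $R$ gives a square
\[
\begin{CD}
\emb(U_R,N)@>>>\prod_{s\in R}J_s\\
@VVV @VVV\\
\emb(R,N)@>>>N^R.
\end{CD}
\]
It is homotopy Cartesian. Indeed the right-hand map is a fiber bundle, and shrinking the discs shows, as usual, that the space of embeddings of $U_R$ is equivalent to the space of their $1$-jets at $R$. Let $R$ vary and take total homotopy fibers. The two cubes on the right are cubes of products and projections, so their total homotopy fibers are contractible when $k\ge2$. Hence $\Phi_F(U)\to\Psi(S)$ is an equivalence.

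For $k=1$, note that $T_0F=*$. The derivative maps $F$ to the cofunctor of formal immersions, and it is an equivalence on $\cO_1$ by the same shrinking argument. The target is $1$-local by \ref{gamma}, so it is equivalent to $T_1F$.
\end{proof}

\end{document}
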